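# A short proof of the stochastic stability of Cahn–Hilliard bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blömker and Schindler proved that solutions of the planar stochastic Cahn–Hilliard equation with small noise stay close to the manifold of bubbles, in $H^{-1}$ and in $L^2$, for polynomially long times. We deduce all their stability theorems from one Lyapunov estimate. The proof uses neither the stochastic equation for the centre nor the spectral theorems on which the original rests. It also gives stretched-exponential time scales and allows larger noise in $L^2$.

## 1. Setting and results

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain and let $F(u)=\frac14(u^2-1)^2$. Consider
$$du=\mathcal L(u)\,dt+dW,\qquad \mathcal L(u)=\Delta\big(-\varepsilon^2\Delta u+F'(u)\big),\qquad \partial_nu=\partial_n\Delta u=0 .$$

Write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm and $(\cdot,\cdot)$ for the $L^2$ product. Let $V$ be the space of mean-zero functions in $H^1(\Omega)$. Let $H$ be the mean-zero part of $H^{-1}$, with norm
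$$\|f\|_{-1}=\sup\{(f,g):g\in V,\ \|\nabla g\|_2\le1\}.$$

Fix $0<\delta<\rho$ and put $\Omega_r=\{\xi\in\Omega:\operatorname{dist}(\xi,\partial\Omega)>r\}$. Throughout, $\varepsilon$ is sufficiently small. Unless stated otherwise, constants $c,C>0$ depend only on $\Omega,\rho,\delta$. We write $O(\exp)$ for $O(e^{-c/\varepsilon})$.

**Noise and solutions.** The noise is $W=\sum_jW_j(t)g_j$, where the $W_j$ are independent Brownian motions and $g_j\in H$. Its covariance in $H$ is $Q$, and
$$\eta_0=\sum_j\|g_j\|_{-1}^2<\infty,\qquad \eta_2=\sum_j\|g_j\|_2^2 .$$
As in [BS], we take the solution as given; see [DD, AV] for well-posedness. Its paths lie in $C_tH^{-1}\cap L^2_tH^1\cap L^4_tL^4$. If $\eta_2<\infty$ and $u(0)\in L^2$, they also lie in $C_tL^2\cap L^2_tH^2\subset L^6_tL^6$ and satisfy $\partial_nu=0$. In these two classes Itô's formula holds for the squared $H^{-1}$ norm and the squared $L^2$ norm respectively [GS, Theorem 2.1].

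**Bubbles.** The theorem concerns the following objects, constructed by Alikakos and Fusco [AF2].

- **(B1)** The profile $U=U(|x|)$ is a radially increasing solution of $\varepsilon^2\Delta U-F'(U)=\text{const}$ on $\mathbb R^2$. Uniformly in $r$,
$$U(r)=\tanh\frac{r-\rho}{\sqrt2\,\varepsilon}+O(\varepsilon).$$
- **(B2)** The bubbles $u^\xi=U(|\cdot-\xi|)+O(\exp)$, for $\xi\in\Omega_{\rho+\delta}$, satisfy the boundary conditions and all have the same mass. The derivatives of the error term in $x$ and $\xi$ are also $O(\exp)$.

Thus $\mathcal L(u^\xi)$ and its $\xi$-derivatives are $O(\exp)$. Our $u^\xi$ is called $\tilde u^\xi$ in [BS].

**Coordinates.** Let $\psi_1^\xi,\psi_2^\xi$ be an $H$-orthonormal basis of the spectral subspace for the two lowest eigenvalues of $-\mathcal L'(u^\xi)$. The Fermi coordinates $(\xi,v)$ of $u$ are defined by
$$u=u^\xi+v,\qquad v\in H,\qquad \langle v,\psi_1^\xi\rangle_{-1}=\langle v,\psi_2^\xi\rangle_{-1}=0. \tag{1}$$
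For any fixed $\gamma>1$, they exist and depend continuously on $u$ within $H$-distance $\varepsilon^\gamma$ of the bubbles centred in $\Omega_{\rho+2\delta}$ [AF2]. We assume $\xi(0)\in\Omega_{\rho+2\delta}$.

### Results

For $0\le\theta\le\varepsilon^5$ we use the inner product and norm
$$\langle f,g\rangle=\langle f,g\rangle_{-1}+\theta(f,g),\qquad \|f\|^2=\|f\|_{-1}^2+\theta\|f\|_2^2 .$$
When $\theta=0$, all terms with a factor $\theta$ are omitted.

**Theorem 1.** *There are $a,c_0>0$, depending only on $\Omega,\rho,\delta$, such that the following holds for $\nu\in(0,1)$ and $\varepsilon<\varepsilon_0(\nu,\Omega,\rho,\delta)$. Let $0<R\le c_0\varepsilon^4$ and $\|v(0)\|\le\nu R$. Let $\tau$ be the first time at which $\|v\|=R$ or $\xi\notin\Omega_{\rho+2\delta}$. Then, for every $T>0$,*
$$\mathbb P\big(\tau\le T,\ \|v(\tau)\|=R\big)\le(1+T)\exp\Big(-a\nu(1-\nu)\frac{\varepsilon R^2}{\eta}\Big),\qquad \eta=\eta_0+\theta\eta_2+e^{-a/\varepsilon}.$$

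**Corollary 2.** *Fix $\nu\in(0,1)$ and $b,b',K,\kappa>0$. Let $m>4$, or let $m=4$ and $b\le c_0$. Assume*
$$\|v(0)\|_{-1}\le\nu b\varepsilon^m,\qquad \eta_0\le K\varepsilon^{2m+1+\kappa}.$$
*There is $c>0$, depending also on these parameters, such that with probability at least $1-2(1+T)\exp(-c\varepsilon^{-\kappa})$ the following hold until time $T$ or until $\xi$ leaves $\Omega_{\rho+2\delta}$, whichever comes first.*

*(a) $\|v\|_{-1}<b\varepsilon^m$.*

*(b) $\|v\|_2<b'\varepsilon^{k+1}$, provided that, for a fixed $k\in(0,m-4)$,*
$$\|v(0)\|_2\le\nu b'\varepsilon^{k+1},\qquad \eta_2\le K\varepsilon^{2k+3+\kappa}.$$

*Proof.* For (a), apply Theorem 1 with $\theta=0$ and $R=b\varepsilon^m$.

For (b), take $\theta=\varepsilon^6$ and $R=b'\varepsilon^{k+4}$. The condition on $k$ says that $\varepsilon^m\ll R\ll\varepsilon^4$. Hence
$$\|v(0)\|^2\le b^2\varepsilon^{2m}+\nu^2R^2\le\nu R^2,\qquad \eta=O(\varepsilon^{1+\kappa}R^2).$$
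Apply Theorem 1 with $\sqrt\nu$ in place of $\nu$, and use $\|v\|_2\le\varepsilon^{-3}\|v\|$. ∎

### Previous work and what is new

The best previous results I know are those of Blömker and Schindler [BS, Theorems 4.5, 4.7 and 4.12]; see also the thesis [Sch]. They are (a) and (b) for $T=\varepsilon^{-N}$, with failure probability smaller than every power of $\varepsilon$. For (b) they require the stronger hypothesis $\eta_2\le K\varepsilon^{2k+4+\kappa}$.

Corollary 2 contains all three theorems. As in [BS], the process is stopped when the bubble nears the boundary, with an arbitrary margin. The initial datum is understood to lie strictly inside the tube; Theorem 4.7 there prints $\nu\varepsilon^4$ for $\nu\varepsilon^m$.

The proof in [BS] derives and verifies a stochastic equation for $\xi$. It bounds the coefficients and Itô corrections using two $\xi$-derivatives of the eigenfunctions. It imports two spectral gap theorems [AF1, ABF]. It then runs the moment induction of [ABBK] twice, once in each norm.

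Three changes remove these steps.

1. We measure the distance from a bubble whose centre solves an *ordinary* differential equation. Its motion produces no Itô correction, only a term of good sign.
2. The weighted norm reduces the $L^2$ theory to one extra inequality in Lemma 4.
3. One coercivity inequality, proved from the Poincaré and Wirtinger inequalities, replaces both spectral theorems.

Beyond the construction of the objects in the statement, the stability proof uses only textbook analysis and Itô's formula. For completeness, Section 5 also gives a short derivation of the equation for $\xi$.

The idea of pairing a gradient-descent phase with a finite-rank correction to coercivity is due to Stannat [St], for travelling waves; see also [KS]. Splitting off a multiple of $U'$ near an interface is classical [AF1, C], as are exponential Lyapunov functions. Exponentially long stability times for patterns of a fixed equation appear in [HH, M, vW]. Here the equation degenerates as $\varepsilon\to0$, and the powers of $\varepsilon$ are the issue.

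## 2. The profile

The profile satisfies
$$\begin{gathered}F''(U)\ge\tfrac1{10}\ \text{ if }|r-\rho|\ge\varepsilon,\qquad U'\ge c/\varepsilon\ \text{ if }|r-\rho|\le\varepsilon,\\ |\nabla^jU|\le C\varepsilon^{-j}e^{-c|r-\rho|/\varepsilon}\quad(j=1,2).\end{gathered}\tag{2}$$
The first bound follows from (B1), since $3\tanh^2(1/\sqrt2)-1>0.11$. Interior elliptic estimates on balls of radius $\varepsilon$ give $|\nabla^jU|\le C\varepsilon^{-j}$. A difference quotient of (B1) with step $\varepsilon^{3/2}$ then gives the second bound. Finally, $f=\partial_iU$ solves $\varepsilon^2\Delta f=F''(U)f$. The maximum principle in the region where $F''(U)\ge\frac1{10}$ gives the decay of $f$, and interior estimates give that of $\nabla f$.

Fix $\xi\in\Omega_{\rho+\delta}$ and use polar coordinates $x=\xi+r\omega$, with $\omega=(\cos s,\sin s)$. The annulus $A=\{|r-\rho|<\delta\}$ lies in $\Omega$. Put $\phi=U'(r)$ on $A$ and $\phi=0$ elsewhere. Then $\phi\ge0$, and (2) gives
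$$\int\phi\,dr\asymp1,\qquad\int\phi^2\,dr\asymp\varepsilon^{-1}.\tag{3}$$

For a function $\alpha(s)$, let $|\alpha|$ denote its $L^2(0,2\pi)$ norm. The trace inequality gives $|g(r,\cdot)|\le C\|\nabla g\|_2$ for $g\in V$ and $|r-\rho|\le\delta$. By (3), it follows that $(\alpha\phi,g)\le C|\alpha|\|\nabla g\|_2$. Also $\|\alpha\phi\|_2\le C\varepsilon^{-1/2}|\alpha|$. So every mean-zero function of the form $f=\alpha\phi+y$ satisfies
$$\|f\|+\varepsilon^{1/2}\|f\|_2\le C\big(|\alpha|+\|y\|_2\big).\tag{4}$$

For $h\in\mathbb R^2$, consider the tangent vector
$$z_h=h\cdot\nabla_\xi u^\xi=-(h\cdot\omega)\phi+O(\exp)|h| .$$
It has mean zero, and
$$c|h|\le\|z_h\|\le C|h|,\qquad\|z_h\|_2\le C\varepsilon^{-1/2}|h|.\tag{5}$$
The upper bounds follow from (4). For the lower bound, pair $z_h$ with the linear function $-h\cdot(x-\xi)$. The result is $\pi|h|^2\int\phi\,r^2dr+O(\exp)|h|^2\ge c|h|^2$.

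## 3. Three deterministic inequalities

Define
$$q_\xi(w)=\int_\Omega\varepsilon^2|\nabla w|^2+F''(u^\xi)w^2,\qquad p_\xi(w)=\big(\langle w,\partial_{\xi_i}u^\xi\rangle\big)_{i=1,2}\in\mathbb R^2 .$$

**Lemma 3 (coercivity).** *For all $w\in V$,*
$$q_\xi(w)+|p_\xi(w)|^2\ge c\big(\varepsilon\|w\|^2+\varepsilon^2\|w\|_2^2+\varepsilon^4\|\nabla w\|_2^2\big).$$

*Proof.* Abbreviate the two quantities to $q$ and $p$. By density we may take $w$ smooth. Write
$$w=\alpha\phi+y,\qquad\alpha=w(\rho,\cdot)/\phi(\rho),$$
so that $y$ vanishes on the circle $r=\rho$. Set
$$B(f,g)=\varepsilon^2\int_A\Big(f_rg_r+\frac{fg}{r^2}\Big)+\int_\Omega F''(U)fg,\qquad J=\varepsilon^2\int_A\frac{w_s^2-w^2}{r^2}.$$
Dropping the gradient outside $A$ and using (B2), we get
$$q\ge B(w,w)+J-O(\exp)\|\nabla w\|_2^2 .$$

*Radial part.* Differentiating the profile equation gives $\varepsilon^2(\phi''+\phi'/r-\phi/r^2)=F''(U)\phi$ in $A$. Integration by parts in $r$ therefore leaves only boundary terms:
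$$B(w,w)-B(y,y)=B(\alpha\phi,2w-\alpha\phi)=\varepsilon^2\int_0^{2\pi}\alpha\,\Big[rU'' \,(2w-\alpha U')\Big]_{r=\rho-\delta}^{r=\rho+\delta}\,ds .$$
By (2) and the trace inequality, this is $O(\exp)\|\nabla w\|_2^2$.

If $f(0)=0$, then $\int_0^\varepsilon f^2\le\frac{\varepsilon^2}2\int_0^\varepsilon f'^2$. Apply this to $y$ along rays, on both sides of $r=\rho$. In the layer $\Lambda=\{|r-\rho|<\varepsilon\}$ the Jacobian is $\rho+O(\varepsilon)$, so
$$\varepsilon^2\int_\Lambda y_r^2\ge\frac32\int_\Lambda y^2 .$$
Since $F''\ge-1$ everywhere and $F''(U)\ge\frac1{10}$ outside $\Lambda$, we obtain $B(y,y)\ge\frac1{10}\|y\|_2^2$.

*Angular part.* Let the subscripts $0$ and $1$ denote projection onto the constants and onto $\operatorname{span}(\cos s,\sin s)$. Put $\beta=\alpha-\alpha_1$. On each circle in $A$, Fourier expansion gives
$$|w_s|^2-|w|^2\ge|w-w_1|^2-2|w_0|^2\ge\tfrac12\phi^2|\beta|^2-4\phi^2|\alpha_0|^2-5|y|^2 .$$
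Since $\int_\Omega w=0$, (3) gives $|\alpha_0|\le C\|y\|_2$. Integrating in $r$ and using (3) again, we find $J\ge c\varepsilon|\beta|^2-C\varepsilon\|y\|_2^2$.

Together, the two parts give
$$E:=q+|p|^2+e^{-c/\varepsilon}\|\nabla w\|_2^2\ \ge\ c\big(|p|^2+\varepsilon|\beta|^2+\|y\|_2^2\big).\tag{6}$$

*Translations.* Choose $h$ with $\alpha_1=-h\cdot\omega$. Then $w-z_h=\beta\phi+y+O(\exp)|h|$. By (4) and (5),
$$c|h|^2\le\|z_h\|^2=h\cdot p-\langle w-z_h,z_h\rangle\le C|h|\big(|p|+|\beta|+\|y\|_2\big)+O(\exp)|h|^2 .$$
With (6), this yields $\varepsilon|\alpha|^2\le CE$. Now (4) gives $\varepsilon\|w\|^2+\varepsilon^2\|w\|_2^2\le CE$. Since $F''\ge-1$, we also have
$$\varepsilon^4\|\nabla w\|_2^2\le\varepsilon^2\big(q+\|w\|_2^2\big)\le CE .$$
Add the last two bounds and absorb the exponentially small term of $E$. ∎

**Lemma 4 (dissipation).** *There are $a,c_0\in(0,1)$ with the following property. Let $w\in V$ and $\|w\|\le c_0\varepsilon^4$. If $\theta>0$, assume also that $w\in H^2$ and $\partial_nw=0$. Then*
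$$2\langle\mathcal L(u^\xi+w),w\rangle-2|p_\xi(w)|^2\le-3a\varepsilon\|w\|^2+e^{-a/\varepsilon}.$$

*Proof.* The term $\langle\mathcal L(u^\xi),w\rangle$ is $O(\exp)$. It remains to consider
$$D=\mathcal L(u^\xi+w)-\mathcal L(u^\xi)=\Delta\big(-\varepsilon^2\Delta w+F''(u^\xi)w+3u^\xi w^2+w^3\big).$$
Hölder's inequality, Ladyzhenskaya's inequality and $\|w\|_2^2\le\|w\|_{-1}\|\nabla w\|_2$ give
$$\|w\|_3^3\le\|w\|_2\|w\|_4^2\le C\|w\|_2^2\|\nabla w\|_2\le C\|w\|_{-1}\|\nabla w\|_2^2 .$$
Therefore
$$\langle D,w\rangle_{-1}\le-q_\xi(w)+Cc_0\varepsilon^4\|\nabla w\|_2^2-\|w\|_4^4 .$$
Since $(w^3,\Delta w)\le0$ and $\theta\le\varepsilon^5$, Young's inequality gives
$$\theta(D,w)\le\frac{\theta}{4\varepsilon^2}\big\|F''(u^\xi)w+3u^\xi w^2\big\|_2^2\le C\varepsilon^3\big(\|w\|_2^2+\|w\|_4^4\big).$$
Add these two bounds, subtract $|p_\xi(w)|^2$, and apply Lemma 3. For small $c_0$ and $\varepsilon$, all positive terms are absorbed. This leaves $\langle D,w\rangle-|p_\xi(w)|^2\le-c\varepsilon\|w\|^2$. ∎

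The last lemma says that no nearby bubble is appreciably closer to $u$ than the one selected by (1).

**Lemma 5 (Pythagoras).** *Let $u=u^\xi+v$ be as in (1), with $\xi\in\overline{\Omega_{\rho+2\delta}}$. If $|\xi-\zeta|\le\varepsilon^3$, then*
$$\|u-u^\zeta\|^2\ge(1-C\varepsilon)\|v\|^2+c|\xi-\zeta|^2 .$$

*Proof.* The quadratic form of $-\mathcal L'(u^\xi)$ in $H$ is $q_\xi$. By Lemma 3 with $\theta=0$ and the min–max principle, its third eigenvalue is at least $c\varepsilon$. Moreover, $\mathcal L'(u^\xi)z_h=h\cdot\nabla_\xi\mathcal L(u^\xi)=O(\exp)|h|$. Expanding $z_h$ in eigenfunctions gives
$$\operatorname{dist}_H\big(z_h,\operatorname{span}(\psi_1^\xi,\psi_2^\xi)\big)=O(\exp)|h|.\tag{7}$$
By (1), (5) and (7),
$$|\langle v,z_h\rangle|\le O(\exp)\|v\||h|+\theta^{1/2}\|v\|\|z_h\|_2\le C\varepsilon\|v\|\|z_h\| .$$
Take $h=\xi-\zeta$. Taylor's formula and (2) give $u-u^\zeta=v+z_h+g$, where
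$$\|g\|\le C\varepsilon^{-2}|h|^2\le C\varepsilon\|z_h\| .$$
Expanding the square yields $\|u-u^\zeta\|^2\ge(1-C\varepsilon)(\|v\|^2+\|z_h\|^2)$. Now use (5). ∎

## 4. Proof of Theorem 1

Define an auxiliary centre $\zeta$, path by path, by
$$\dot\zeta=p_\zeta(w),\qquad w=u-u^\zeta,\qquad\zeta(0)=\xi(0).$$
The right-hand side is continuous in $t$ and locally Lipschitz in $\zeta$. So $\zeta$ is adapted and $C^1$, and it exists as long as it stays in a compact subset of $\Omega_{\rho+\delta}$.

Put $Y=\|w\|^2$, so that $Y(0)\le\nu^2R^2$. Let
$$S=T\wedge\tau\wedge\inf\{t:\ Y(t)=\nu R^2\ \text{ or }\ |\xi(t)-\zeta(t)|=\varepsilon^3\}.$$
Then $\zeta$ exists on $[0,S]$. At time $S$, Lemma 5 gives
$$(1-C\varepsilon)\|v\|^2+c|\xi-\zeta|^2\le\nu R^2\le\varepsilon^8 .$$
Hence $\|v(S)\|<R$ and $|\xi(S)-\zeta(S)|<\varepsilon^3$. On the event in the theorem we must therefore have $S<\tau\le T$, and so
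$$\{\tau\le T,\ \|v(\tau)\|=R\}\subset\{Y(S)=\nu R^2\}.\tag{8}$$

Since $\zeta$ is $C^1$, we have $dw=(\mathcal L(u)-\dot\zeta\cdot\nabla_\zeta u^\zeta)\,dt+dW$. Itô's formula gives
$$dY=\big(2\langle\mathcal L(u),w\rangle-2|p_\zeta(w)|^2+\eta_0+\theta\eta_2\big)dt+2\langle w,dW\rangle .$$
On $[0,S]$ the drift is at most $\eta-3a\varepsilon Y$, by Lemma 4. The quadratic variation has rate $4\sum_j\langle w,g_j\rangle^2\le4\eta Y$.

Take $\lambda=a\varepsilon/\eta$. The drift of $e^{\lambda Y}$ is then at most
$$\lambda e^{\lambda Y}\big(\eta-3a\varepsilon Y+2\lambda\eta Y\big)=a\varepsilon\,e^{\lambda Y}(1-\lambda Y)\le1,$$
because $e^x(1-x)\le1$. Since $Y$ is bounded on $[0,S]$, the stopped stochastic integral has mean zero. Thus
$$\mathbb E\,e^{\lambda Y(S)}\le e^{\lambda\nu^2R^2}+T .$$
Markov's inequality gives
$$\mathbb P\big(Y(S)=\nu R^2\big)\le(1+T)\,e^{-\lambda\nu(1-\nu)R^2}.$$
Together with (8), this proves the theorem. ∎

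## 5. The equation for the centre

The remaining main result of [BS] is the exact equation for $\xi$. It was not needed above, and it follows from the implicit function theorem.

Take $\theta=0$, and let $\partial_j$ denote differentiation in $\xi_j$. As in [BS], choose the basis $\psi_k=\psi_k^\xi$ smooth in $\xi$, with $\|\partial_j\psi_k\|\le C/\varepsilon$ [AF1, AF2]. By elliptic regularity it is smooth with values in $V$.

**Proposition 6.** *Fix $\gamma>1$. As long as $\xi\in\Omega_{\rho+2\delta}$ and $\|v\|<\varepsilon^\gamma$, the matrix*
$$Z_{kj}=\langle\partial_ju^\xi,\psi_k\rangle-\langle v,\partial_j\psi_k\rangle$$
*is invertible, and $d\xi_j=f_j\,dt+\langle\sigma_j,dW\rangle$. The coefficients are determined by $\sum_jZ_{kj}\sigma_j=\psi_k$ and*
$$\begin{aligned}\sum_jZ_{kj}f_j={}&\langle\mathcal L(u),\psi_k\rangle+\sum_j\langle Q\partial_j\psi_k,\sigma_j\rangle\\&+\sum_{i,j}\Big(\tfrac12\langle v,\partial_{ij}\psi_k\rangle-\langle\partial_iu^\xi,\partial_j\psi_k\rangle-\tfrac12\langle\partial_{ij}u^\xi,\psi_k\rangle\Big)\langle Q\sigma_i,\sigma_j\rangle .\end{aligned}$$

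*Proof.* By (5) and (7), $|Zh|\ge(c-C\varepsilon^{\gamma-1})|h|$, so $Z$ is invertible.

In the triple $V\subset H\subset V^*$, the solution minus its mean is a continuous $V^*$-valued semimartingale. The functions
$$G_k(u,\xi)=\langle u-u^\xi,\psi_k^\xi\rangle$$
are smooth for the $V^*$ topology and affine in $u$, and $\partial_jG_k=-Z_{kj}$. By the implicit function theorem, $G=0$ determines $\xi$ locally as a $C^2$ function of $u$. Hence $\xi$ is an Itô process.

Itô's formula applied to $G_k(u,\xi)=0$ reads
$$0=\langle du,\psi_k\rangle-\sum_jZ_{kj}\,d\xi_j+\sum_j\langle dW,\partial_j\psi_k\rangle\,d\xi_j+\tfrac12\sum_{i,j}\partial_{ij}G_k\,d\xi_i\,d\xi_j .$$
Its martingale part gives the formula for $\sigma$, and its drift gives the formula for $f$. ∎
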